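\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\PC}{\mathbb{P}}
\newcommand{\Lc}[1]{\textup{(L$_{#1}$)}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\linp}{lin}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\numberwithin{equation}{section}

\title{The Backelin-Roos property via Petri's quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Conca, Iyengar, Nguyen and R\"omer: certain Cohen-Macaulay and Gorenstein domains of small multiplicity, among them several Veronese and Segre algebras, are absolutely Koszul and have the Backelin-Roos property. In the Gorenstein case a single quadric of Petri's type replaces the theory of special divisors on canonical curves. As a result, the hypothesis of an isolated singularity can be dropped.
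\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $k$, and let $F$ be the minimal free resolution of a finitely generated graded $R$-module. Erasing the entries of degree at least two from the matrices of $F$ leaves a complex $\linp F$. The \emph{linearity defect} of the module is the supremum of the $i$ with $H_i(\linp F)\ne0$, and $R$ is \emph{absolutely Koszul} if this number is finite for all modules; see \cite{HI,IR}. Following \cite{CINR}, we say that $R$ has the \emph{Backelin-Roos property} if it is the image of a standard graded complete intersection under a Golod morphism. Herzog and Iyengar \cite[Theorem 5.9]{HI} proved that
\begin{equation}\label{eq:HI}
\begin{array}{c}
R\text{ is Koszul and has the Backelin-Roos property}\\
\Downarrow\\
R\text{ is absolutely Koszul.}
\end{array}
\end{equation}
Their result is local. It applies here because localizing at the homogeneous maximal ideal changes neither Betti numbers nor linear parts.

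Suppose that $k$ is algebraically closed of characteristic zero. Conca, Iyengar, Nguyen and R\"omer \cite[Theorem 5.2]{CINR} showed that a domain $R$ has both properties in two situations, where $e(R)$ denotes the multiplicity:
\begin{enumerate}[\quad\rm(1)]
\item $R$ is Cohen-Macaulay and $e(R)\le 2\codim R$;
\item $R$ is a quadratic Gorenstein isolated singularity and $e(R)=2\codim R+2$.
\end{enumerate}
From this they obtained their list of absolutely Koszul Veronese and Segre algebras. Nguyen \cite{Ng} later proved that the list is complete for Segre products, and for $c$-th Veronese subrings with $c\le5$.

The difficult case is (2). The proof in \cite{CINR} cuts down to a smooth curve and recognizes it as a canonical curve, of genus $g$ say. It then needs a hyperplane section that splits into two special sets of $g-1$ points. Such a section comes from a base point free pencil of degree $g-1$ whose residual is also base point free. The existence of this pencil is a lemma of Green and Lazarsfeld \cite{GL}, which rests on the theorems of Martens and Mumford in Brill-Noether theory. The same lemma underlies the proofs in \cite{VF,Pol,CRV} that quadratic canonical rings are Koszul. From the splitting, results of Conca, Rossi and Valla \cite{CRV} lead to an exact pair of zerodivisors in an Artinian reduction, and results from \cite{Con,AIS,HS} finish the argument.

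We show that no special hyperplane section is needed. Take a \emph{general} section $X\subset\PC^n$, and $n$ of its points $p_1,\dots,p_n$. A dimension count gives a relation $v_1v_2=bw$ among linear forms on $X$. If $w$ does not vanish at $p_3,\dots,p_n$, then $v_1,v_2$ can be taken to be an exact pair modulo $w$. The Jacobian criterion shows that one value of this kind is non-zero, and by symmetry they all are. Smoothness of the curve plays no role, so we obtain (2) without the assumption on the singularity.

Section~\ref{sect:rings} contains the homological algebra. Its lemmas are essentially known, and we prove them all. Lemmas~\ref{lem:golod} and \ref{lem:ascent} correspond to \cite[Proposition 5.8]{HI} and \cite[Lemma 3.7]{CINR}. Lemma~\ref{lem:square} is the graded case of a theorem of Avramov, Iyengar and \c{S}ega \cite[Theorem 1.4]{AIS}, with a count of degrees in place of Massey operations. Lemma~\ref{lem:pair} combines \cite[Proposition 2.13]{CRV} with \cite[Proposition 3.9]{HS}, and its choice of two quadrics is that of Henriques and \c{S}ega.

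Section~\ref{sect:points} deals with points. Proposition~\ref{prop:few} uses Castelnuovo's device of covering $2n$ points by two hyperplanes; compare \cite{K} and \cite[Theorem 3.1]{CRV}. The relations in Lemma~\ref{lem:petri} are Petri's quadrics \cite{Pet}, restricted to a hyperplane. The principle that their coefficients vanish all together or not at all also belongs to Petri's analysis; see \cite[Chapter III, \S3]{ACGH} and \cite[Section 2]{BS}. What is new, as far as we know, is Proposition~\ref{prop:key}, which extracts an exact pair from one such quadric.

The theorem is proved in Section~\ref{sect:domains}. Besides \eqref{eq:HI} and textbook algebra, it uses only the theorems of Bertini and Chevalley and the general position theorem.

\section{The Backelin-Roos property and changes of rings}
\label{sect:rings}

This section provides two tests for the Backelin-Roos property of an Artinian algebra, and a way to lift the property to higher dimension. All algebras are standard graded. We write an algebra as $R=P/I$, where $P$ is a polynomial ring and $I\subseteq P_{\geqslant2}$, and we identify $P_1$ with $R_1$. For a finitely generated graded module $M$ over an algebra $Q$, let $H_M(s)$ be its Hilbert series and set
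\begin{gather*}
P^Q_M(s,z)=\sum_{i,j}\dim_k\Tor^Q_i(k,M)_j\,s^jz^i,\\
\reg_QM=\sup\{j-i\mid\Tor_i^Q(k,M)_j\ne0\}.
\end{gather*}
The algebra $Q$ is \emph{Koszul} if $\reg_Qk=0$. Complete intersections of quadrics are Koszul, by Tate's resolution \cite{T}. A surjection $Q\to R$ with kernel in $Q_{\geqslant2}$ satisfies Serre's coefficientwise inequality
\begin{equation}\label{eq:serre}
P^R_k(s,z)\preccurlyeq\frac{P^Q_k(s,z)}{1-z(P^Q_R(s,z)-1)},
\end{equation}
see \cite[Proposition 3.3.2]{Avr}. It is called \emph{Golod} if equality holds.

\begin{defn}
The algebra $R=P/I$ satisfies \Lc{c} if $I$ contains a regular sequence of quadrics $f_1,\dots,f_c$ such that $\reg_QR\le1$ for $Q=P/(f_1,\dots,f_c)$.
\end{defn}

\begin{lem}\label{lem:golod}
If $R$ satisfies \Lc{c}, then $R$ is Koszul and $Q\to R$ is Golod.
\end{lem}

\begin{proof}
For $i\ge1$ the space $\Tor_i^Q(k,R)$ lies in degree $i+1$, and $Q$ is Koszul. So the right side of \eqref{eq:serre} is a power series in $sz$. Hence so is the left side, that is, $R$ is Koszul. A series in $sz$ is determined by its value at $z=-1$. Since $P^Q_M(s,-1)=H_M(s)/H_Q(s)$, and likewise over $R$, both sides have the value $1/H_R(s)$ there.
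\end{proof}

For a linear form $a\in Q$ there is the graded change of rings spectral sequence
\begin{equation}\label{eq:ss}
\Tor_p^{Q/(a)}\bigl(k,\Tor_q^Q(Q/(a),M)\bigr)\Longrightarrow\Tor_{p+q}^Q(k,M).
\end{equation}
In particular,
\begin{equation}\label{eq:reg}
\reg_QM=\reg_{Q/(a)}(M/aM)\quad\text{if }\Tor_q^Q(Q/(a),M)=0\text{ for all }q>0.
\end{equation}

\begin{lem}\label{lem:ascent}
Let $x\in R_1$ be a non-zerodivisor. If $R/(x)$ satisfies \Lc{c}, then so does $R$.
\end{lem}

\begin{proof}
Lift the given quadrics to $f_1,\dots,f_c\in I$. The homogeneous sequence $x,f_1,\dots,f_c$ is regular, so it is regular in any order. Thus $Q=P/(f_1,\dots,f_c)$ is a complete intersection on which $x$ is a non-zerodivisor, and \eqref{eq:reg} applies with $a=x$ and $M=R$.
\end{proof}

\begin{lem}\label{lem:square}
Let $A=P/I$ have a linear form $y\ne0$ with $y^2=0$ and $A_2=yA_1$. Then $\reg_QA\le1$ for $Q=P/(y^2)$, so $A$ satisfies \Lc{1}.
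\end{lem}

\begin{proof}
The $Q$-module $Q/(y)$ has a resolution in which every map is multiplication by $y$. So $\Tor_q^Q(Q/(y),A)$ is $A/yA$ for $q=0$, and $\bigl((0:_Ay)/yA\bigr)(-q)$ for $q>0$. As $A/yA$ lives in degrees $\le1$, this module lives in degrees $\le q+1$. The ring $Q/(y)$ is a polynomial ring, so the $(p,q)$ term of \eqref{eq:ss} is the $p$-th Koszul homology of that module. It therefore lives in degrees $\le p+q+1$.
\end{proof}

\begin{lem}\label{lem:pair}
Let $k$ be algebraically closed of characteristic zero. Let $A=P/I$ be Gorenstein with $H_A(s)=1+ns+ns^2+s^3$, where $n\ge3$. If there are $u,v\in A_1$ with
\[
uv=0\quad\text{and}\quad\dim_kuA_1=\dim_kvA_1=n-1,
\]
then $A$ satisfies \Lc{2}.
\end{lem}

\begin{proof}
Gorenstein duality gives $uA_2=A_3=vA_2$. So $uA$ and $vA$ have length $n+1$, which is half the length of $A$, and the annihilators of $u$ and $v$ have length $n+1$ as well. Since $uv=0$, it follows that $u,v$ is an \emph{exact pair} in $A$, meaning that
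\[
(0:_Au)=vA\quad\text{and}\quad(0:_Av)=uA.
\]
Thus $\bar A=A/uA\cong vA(1)$ has Hilbert series $1+(n-1)s+s^2$ and a one-dimensional socle. Its multiplication is then a non-degenerate symmetric bilinear form on $\bar A_1$. As $n-1\ge2$, this form has two linearly independent isotropic vectors. We can therefore choose $y\in A_1$ outside $ku+kv$ with $y^2=0$ in $\bar A$. By non-degeneracy, $\bar A_2=y\bar A_1$.

Write $y^2=u\ell$ in $A$, and set $f=y^2-u\ell\in I$. This quadric is non-zero modulo $(u,v)$, so $u$ and $v$ are non-zerodivisors on $P/(f)$. Hence $Q=P/(f,uv)$ is a complete intersection, and $u,v$ is an exact pair in $Q$ too. The resolution
\[
\cdots\xrightarrow{\ u\ }Q(-2)\xrightarrow{\ v\ }Q(-1)\xrightarrow{\ u\ }Q\to0
\]
of $Q/(u)$ thus stays acyclic after tensoring with $A$. Since $Q/(u)=P/(u,y^2)$, formula \eqref{eq:reg} and Lemma~\ref{lem:square} yield $\reg_QA=\reg_{Q/(u)}\bar A\le1$.
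\end{proof}

\section{Points in linearly general position}
\label{sect:points}

We now find the linear forms that these tests require. In this section $k$ is algebraically closed of characteristic zero and $n\ge1$. We fix a set $X\subset\PC^n$ of $e\ge n+1$ points, any $n+1$ of which are linearly independent, and let $R=P/I$ be its coordinate ring. After choosing coordinate vectors for the points, we treat forms in $R$ as functions on $X$. A form with no zero on $X$ is a non-zerodivisor, and a non-zero linear form has at most $n$ zeros on $X$.

\begin{prop}\label{prop:few}
If $e\le2n$, then $R$ satisfies \Lc{1}.
\end{prop}

\begin{proof}
Split $X$ into a set $Y$ of $n$ points and a set $Y'$ of at most $n$ points. By general position there are linear forms $b$ and $b'$ whose zero sets on $X$ are exactly $Y$ and $Y'$. Then $x=b+b'$ has no zero on $X$, and $b^2=bx$.

Let $q\in R_2$. Each of $Y$ and $Y'$ is linearly independent, so there are linear forms $\ell,\ell'$ with $q=x\ell$ on $Y$ and $q-x\ell=b\ell'$ on $Y'$. Then $q=x\ell+b\ell'$ on all of $X$. In $A=R/(x)$ we thus have $b\ne0$, $b^2=0$ and $A_2=bA_1$. Apply Lemmas~\ref{lem:square} and \ref{lem:ascent}.
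\end{proof}

\subsection*{Petri's quadrics}
For the rest of the section, assume that $e=2n+2$ and that $R$ is Gorenstein. The $h$-vector of $R$ is symmetric, begins with $1,n$, and has positive entries with sum $2n+2$. So it is $(1,n,n,1)$, and $\dim_kR_2=2n+1$. Note also that a product of two non-zero linear forms has at most $2n$ zeros on $X$, and hence is non-zero in $R$.

Fix distinct points $p_1,\dots,p_n\in X$. Choose linear forms $b\ne0$ and $v_1,\dots,v_n$ with
\begin{equation}\label{eq:basis}
b(p_i)=0,\qquad v_i(p_i)\ne0,\qquad v_i(p_j)=0\quad\text{for }j\ne i.
\end{equation}
They form a basis of $R_1$.

\begin{lem}\label{lem:petri}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item For $i\ne j$ there is a unique $w_{ij}\in R_1$ with $v_iv_j=bw_{ij}$ in $R$.
\item If $I$ is generated by quadrics, then $w_{ij}(p_l)\ne0$ for some distinct indices $i,j,l$. In particular, $n\ge3$.
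\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements of $R_2$ that vanish at $p_1,\dots,p_n$ form a space of dimension $(2n+1)-n=n+1$. It contains $bR_1\cong R_1$, so it equals $bR_1$. It also contains $v_iv_j$.

(2) The quadrics $f_{ij}=v_iv_j-bw_{ij}\in I$, for $i<j$, are linearly independent modulo $b$. Their number is $\binom n2=\binom{n+2}2-(2n+1)=\dim_kI_2$, so they generate $I$. As $X$ is reduced, their differentials at $p_1$ span a space of dimension $n$. Only $n-1$ of these quadrics involve the index $1$. So for some $1<i<j$ the differential of $f_{ij}$ at $p_1$, which is $-w_{ij}(p_1)\,db$, is non-zero.
\end{proof}

The forms in \eqref{eq:basis} are unique up to scaling and adding multiples of $b$ to the $v_i$. Replacing $v_i$ by $v_i+\lambda b$ and $v_j$ by $v_j+\mu b$ replaces $w_{ij}$ by
\begin{equation}\label{eq:move}
w_{ij}+\mu v_i+\lambda v_j+\lambda\mu b.
\end{equation}
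So for distinct $i,j,l$, the condition $w_{ij}(p_l)\ne0$ depends only on $X$ and the points $p_1,\dots,p_n$.

\begin{prop}\label{prop:key}
If $n\ge3$ and $w_{12}(p_l)\ne0$ for $l=3,\dots,n$, then $R$ satisfies \Lc{2}.
\end{prop}

\begin{proof}
Set $w=w_{12}$. The forms $b,v_1,v_2$ have no common zero on $X$ other than $p_3,\dots,p_n$, and $w$ does not vanish at those points. Using \eqref{eq:move} with general $\lambda$ and $\mu$, we may therefore assume that $w$ has no zero on $X$. Then $A=R/(w)$ is Gorenstein with Hilbert series $1+ns+ns^2+s^3$. The forms $v_1,v_2$ are non-zero in $A$, since they vanish at $p_3$ and $w$ does not, and $v_1v_2=0$ in $A$.

Suppose $v_1\ell=w\ell'$ with $\ell,\ell'\in R_1$. Then $\ell'$ vanishes at $p_2,\dots,p_n$, so $\ell'=\alpha v_1+\beta b$ for some $\alpha,\beta\in k$. Hence
\[
v_1\ell=\alpha v_1w+\beta bw=v_1(\alpha w+\beta v_2),
\]
and so $\ell=\alpha w+\beta v_2$. Thus the kernel of $v_1\colon A_1\to A_2$ is $kv_2$, and $\dim_kv_1A_1=n-1$. By symmetry, $\dim_kv_2A_1=n-1$. Apply Lemmas~\ref{lem:pair} and \ref{lem:ascent}.
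\end{proof}

\section{Domains, Veronese and Segre algebras}
\label{sect:domains}

It remains to pass from domains to points. We use two classical facts, both over an algebraically closed field of characteristic zero.
\begin{itemize}
\item \emph{Bertini's theorem} \cite[Th\'eor\`eme 6.3]{J}. A general hyperplane section of an integral projective variety of dimension at least two is integral.
\item \emph{The general position theorem} \cite[page 109]{ACGH}. Let $C\subset\PC^{n+1}$, with $n\ge1$, be a non-degenerate integral curve of degree $e$, possibly singular. A general hyperplane meets $C$ transversally in $e$ points, any $n+1$ of which are linearly independent.
\end{itemize}

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic zero, and $R$ a standard graded $k$-algebra such that $R\otimes_k\overline k$ is a domain. Assume that one of the following holds:
\begin{enumerate}[\quad\rm(1)]
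\item $R$ is Cohen-Macaulay and $e(R)\le2\codim R$;
\item $R$ is Gorenstein, defined by quadrics, and $e(R)=2\codim R+2$.
\end{enumerate}
Then $R$ is absolutely Koszul. If $k$ is algebraically closed, then $R$ has the Backelin-Roos property.
\end{thm}

\begin{proof}
The hypotheses pass to $R\otimes_k\overline k$. Minimal resolutions and their linear parts commute with field extension, so $R$ is absolutely Koszul if $R\otimes_k\overline k$ is. We may thus assume $k=\overline k$. By Lemma~\ref{lem:golod} and \eqref{eq:HI}, it suffices to prove \Lc{1} in case (1) and \Lc{2} in case (2).

Set $n=\codim R$ and $e=e(R)$. The hypotheses exclude polynomial rings, so $n\ge1$ and $\dim R\ge2$. Suppose $\dim R\ge3$, and let $x$ be a general linear form. Then $R/(x)$ is Cohen-Macaulay of positive dimension, so it is the coordinate ring of the hyperplane section. By Bertini's theorem it is a domain, and it inherits the other hypotheses with the same $n$ and $e$. By Lemma~\ref{lem:ascent}, we may therefore assume that $R$ is the coordinate ring of a non-degenerate integral curve $C\subset\PC^{n+1}$ of degree $e$.

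Let $U$ be a dense open set of hyperplanes for which the conclusion of the general position theorem holds. Let $H\in U$ have equation $h$. Then $X=C\cap H$ is a set of points in $H\cong\PC^n$ as in Section~\ref{sect:points}. Its coordinate ring is $R/(h)$, because $R$ is Cohen-Macaulay. By Lemma~\ref{lem:ascent}, it is enough to treat $R/(h)$ for one $H\in U$.

\medskip

Case (1). Any $H\in U$ will do, by Proposition~\ref{prop:few}.

\medskip

Case (2). For every $H\in U$, the ring $R/(h)$ is Gorenstein and defined by quadrics. In particular $n\ge3$, by Lemma~\ref{lem:petri}(2). Consider
\[
Z=\{(p_1,\dots,p_n,H)\mid H\in U\text{ and }p_1,\dots,p_n\in C\cap H\text{ are distinct}\}.
\]
The hyperplanes through $n$ independent points form a pencil. So $Z$ is a non-empty open subset of a $\PC^1$-bundle over an open subset of $C^n$, and hence is irreducible.

For distinct $i,j,l$, let $Z_{ij}^l\subseteq Z$ be the set where $w_{ij}(p_l)\ne0$. Membership means that there exist $b,v_i,v_j,w,\ell\in R_1$ satisfying \eqref{eq:basis} and
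\[
b\notin kh,\qquad v_iv_j=bw+h\ell,\qquad w(p_l)\ne0.
\]
So $Z_{ij}^l$ is constructible, by Chevalley's theorem. These finitely many sets cover $Z$, by Lemma~\ref{lem:petri}(2), so one of them is dense. Reordering $p_1,\dots,p_n$ permutes them transitively, so all of them are dense. Each then contains a dense open set, and hence they have a common point. At that point Proposition~\ref{prop:key} applies.
\end{proof}

We now recover \cite[Corollary 5.4 and Proposition 5.9]{CINR}. Write $V_{m,c}$ for the $c$-th Veronese subring of a polynomial ring in $m$ variables. Write $S_{r,t}$ for the Segre product of polynomial rings in $r\le t$ variables.

\begin{cor}
Over a field $k$ of characteristic zero, the following algebras are absolutely Koszul, and they have the Backelin-Roos property if $k$ is algebraically closed:
\begin{enumerate}[\quad\rm(1)]
\item $V_{m,c}$ for $m\le3$, for $m=4$ and $c\le4$, and for $m\le6$ and $c=2$;
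\item $S_{r,t}$ for $r\le2$, for $r=3$ and $t\le5$, and for $r=t=4$.
\end{enumerate}
\end{cor}

\begin{proof}
If one of $m,c,r$ equals $1$, the algebra is a polynomial ring. It satisfies \Lc{0}, so Lemma~\ref{lem:golod} and \eqref{eq:HI} apply. Assume then that $m,c,r\ge2$. These algebras are well known to be geometrically integral, Cohen-Macaulay and quadratic. Moreover $V_{m,c}$ is Gorenstein when $c$ divides $m$, and $S_{r,t}$ is Gorenstein when $r=t$. The pair $(e,n)$ of multiplicity and codimension is
\[
\Bigl(c^{m-1},\tbinom{m+c-1}{c}-m\Bigr)\ \text{ for }V_{m,c},\qquad
\Bigl(\tbinom{r+t-2}{r-1},(r-1)(t-1)\Bigr)\ \text{ for }S_{r,t}.
\]
For $V_{2,c}$, $V_{3,c}$ and $S_{2,t}$ this gives $(c,c-1)$, $(c^2,(c^2+3c-4)/2)$ and $(t,t-1)$, so $e\le2n$. The remaining values are as follows.
\[
\begin{array}{c|cccccc|ccc}
 &V_{4,2}&V_{4,3}&V_{5,2}&S_{3,3}&S_{3,4}&S_{3,5}&V_{4,4}&V_{6,2}&S_{4,4}\\ \hline
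e&8&27&16&6&10&15&64&32&20\\
n&6&16&10&4&6&8&31&15&9
\end{array}
\]
Theorem~\ref{thm:main}(1) covers the first six columns, and Theorem~\ref{thm:main}(2) the last three.
\end{proof}

Some geometric hypothesis is needed in Theorem~\ref{thm:main}(2), since there are quadratic Gorenstein algebras with $h$-vector $(1,n,n,1)$ that are not Koszul \cite{MSS}. Apart from general position, our proof used the curve only to make the points interchangeable. This suggests the following.

\begin{quest}
Let $X\subset\PC^n$ consist of $2n+2$ points in linearly general position, with a quadratic Gorenstein coordinate ring. Does this ring always satisfy \Lc{2}?
\end{quest}

\end{document}
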